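# The size of the $t$-core of a random $s$-core: higher moments, limit laws, and all Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers conjectured, and Wang proved, formulas for the expected size of the $t$-core of a random $s$-core and of a random self-conjugate $s$-core. In both cases we find the variance and the limit laws, and prove that all moments are polynomial. We extend the weighted formula to every irreducible Weyl group and refine it to a formula for each group element. As an application to unweighted simultaneous cores, we obtain polynomiality of all moments and the variance in every type, and the third moment in every simply-laced type.

## 1. Results

### 1.1 What was known

Let $s\ge2$ and $t\ge1$ be coprime. Fayers [F] weights each $(s,t)$-core by the reciprocal of the order of its stabiliser under the level $t$ action of the affine symmetric group. Let $Y_{s,t}$ be the size of a core drawn from this distribution, that is, the size of the $t$-core of a random $s$-core. Let $Y^{\rm sc}_{s,t}$ be the self-conjugate analogue. Fayers conjectured, and Wang [W] proved, that
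$$\mathbb E Y_{s,t}=\frac{(s-1)(t^2-1)}{24},\qquad \mathbb E Y^{\rm sc}_{s,t}=\frac{(s-1)(t^2-1+3\delta)}{24},$$
where $\delta=1$ for even $t$ and $\delta=0$ for odd $t$. Wang notes that his methods extend in principle to higher powers. I know of no published higher moment, limit law or Weyl group version of this weighted problem.

More is known for the uniform distribution on $(s,t)$-cores.

- Johnson [J] proved Armstrong's conjecture for the mean, and polynomiality of the moments.
- Thiel and Williams [TW] found the variance and third moment. Further moments are in [EZ], and the self-conjugate moments up to the fourth are in [WWY].
- Even-Zohar [E] proved convergence to Watson's $U^2$ law.
- Thiel and Williams found the mean and variance for simply-laced Weyl groups by type-dependent computations, and asked for uniform proofs. They left third moments outside type $A$ open [TW, Remark 1.12].
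- Stucky, Thiel and Williams [STW] found the mean in all types.

### 1.2 Partitions

Write $\kappa_k$ for the $k$th cumulant. Thus $\kappa_2$ is the variance and $\kappa_3$ is the third central moment. Let $Z_a,Z_a'$ be independent standard normal variables.

**Theorem 1.**

(a) Each $\kappa_k(Y_{s,t})$ is a polynomial in $s$ and $t^2$, of degree at most $k$ in each. The same holds for $Y^{\rm sc}_{s,t}$ on each parity class of $(s,t)$.

(b) We have
$$\operatorname{Var}Y_{s,t}=\frac{s(s-1)(t^2-1)(t^2+11)}{1440},$$
$$\operatorname{Var}Y^{\rm sc}_{s,t}=\begin{cases}\dfrac{s(2s-3)(t^2-1)(t^2+11)}{1440}&s\text{ even},\\[8pt] \dfrac{(s-1)(t^2-1)(st^2+11s+30)}{720}+\delta\,\dfrac{(s-1)(s-6)}{16}&s\text{ odd}.\end{cases}$$

(c) The following limits hold in distribution and for all moments. If $t$ is fixed and $s\to\infty$, then
$$\frac{Y_{s,t}}s\to\sum_{a=1}^{t-1}\frac{Z_a^2}{8\sin^2(\pi a/t)},\qquad \frac{Y^{\rm sc}_{s,t}}s\to\sum_{a=1}^{\lfloor t/2\rfloor}\frac{Z_a^2}{4\sin^2(\pi a/t)}.$$
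If $s,t\to\infty$, at any relative rate, then
$$\frac{2Y_{s,t}}{st^2}\to\sum_{a\ge1}\frac{Z_a^2+Z_a'^2}{4\pi^2a^2},\qquad \frac{4Y^{\rm sc}_{s,t}}{st^2}\to\sum_{a\ge1}\frac{Z_a^2}{\pi^2a^2}.$$

The last two limits are Watson's law and the Cramér–von Mises law. So the two models have different limits, although their means agree for odd $t$.

### 1.3 Weyl groups

Let $\Phi$ be a reduced irreducible crystallographic root system of rank $n$ in a Euclidean space $V$, with long roots of squared length $2$. Let $W$ be its Weyl group, $h$ its Coxeter number and $e_1,\dots,e_n$ its exponents. Let $Q\subseteq P$ be the coroot and coweight lattices, $\rho$ the half-sum of the positive coroots, and $\mathcal A$ the closed fundamental alcove. Put
$$r_\alpha=\frac2{|\alpha|^2},\qquad \nu=\frac1h\sum_{\alpha\in\Phi}r_\alpha,\qquad R=\sum_{\alpha\in\Phi}r_\alpha^2 .$$
In simply-laced types, $\nu=n$ and $R=nh$.

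For $t$ coprime to $h$, a *$(\Phi,t)$-core* is a point $x\in Q\cap t\mathcal A$, and
$$\operatorname{size}(x)=\frac h2\Big|x-\frac{t\rho}h\Big|^2-\frac{|\rho|^2}{2h}.\tag{1}$$
This is the definition of [TW, STW], after their rigid motion of the Sommers region onto $t\mathcal A$.

The *weighted distribution* gives $x$ mass inversely proportional to the order of its stabiliser in $W\ltimes tQ$. Cores represent the $W$-orbits on $T=Q/tQ$, so size extends to a $W$-invariant function on $T$. By the orbit–stabiliser theorem, its weighted law is its law at a uniform point of $T$. Section 5 shows that this is the law of $Y_{s,t}$ in type $A_{s-1}$, and of $Y^{\rm sc}_{2n,t}$ in type $C_n$.

For $w\in W$, let $\mathbb E_w$ be the average over the fixed set $T^w$. Thus $\mathbb E_1$ is the weighted average.

**Theorem 2.** Let $t$ be coprime to $h$.

(a) For every $w\in W$,
$$\mathbb E_w[\operatorname{size}]=\frac{t^2-1}{24}\Big(\nu+\sum_{\alpha\in\Phi,\ \alpha\perp V^w}r_\alpha\Big).$$
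In particular, the weighted mean is $\nu(t^2-1)/24$.

(b) For every $w$ and $k$, $\mathbb E_w[\operatorname{size}^k]$ is a polynomial in $t^2$ of degree at most $k$.

(c) The weighted variance is $R(t^2-1)(t^2+11)/1440$. In simply-laced types, the weighted third cumulant is
$$\frac{nh(t^2-1)\big((2h-3)t^4+(23h-3)t^2+191h-570\big)}{60480}.$$

For a permutation of cycle type $\mu$, part (a) gives $(t^2-1)(\sum\mu_i^2-1)/24$. The identity gives the Fayers–Wang formula. A long cycle gives the maximal size $(s^2-1)(t^2-1)/24$.

**Theorem 3.** Give the $(\Phi,t)$-cores the uniform distribution, and put $\Pi=t(t-1)(t+h)(t+h+1)$.

(a) The mean size is $\nu(t-1)(t+h+1)/24$.

(b) The $k$th moment is a polynomial in $t(t+h)$ of degree at most $k$. For $k\ge2$, the cumulant $\kappa_k$ is divisible by $\Pi$ and has the same coefficient of $t^{2k}$ as the weighted cumulant.

(c) The variance is $R\,\Pi/1440$.

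(d) If $\Phi$ is simply-laced and has $N_{D_4}$ parabolic subsystems of type $D_4$, then
$$\kappa_3=\frac{\Pi}{60480}\Big(nh\big((2h-3)t(t+h)-3h^2-3\big)-144N_{D_4}\Big).$$

A parabolic subsystem is the intersection of $\Phi$ with a subspace. In types $A_n,D_n,E_6,E_7,E_8$ we have $N_{D_4}=0,\binom n4,45,315,3150$.

Theorem 3(a) is the theorem of [STW]; we give a short uniform proof. Theorem 3(c) was known in simply-laced types and type $C$, and Theorem 3(d) and polynomiality were known in type $A$. Apart from these cases and those in §1.1, the three theorems are new to my knowledge.

## 2. A kernel on $\mathbb Z/t$

Define an even function $\phi$ on $\mathbb Z/t$ by
$$\phi(a)=\frac{t^2-1}{12}-\frac{a(t-a)}2\qquad(0\le a\le t).$$
Then
$$\phi(a)=\sum_{\zeta^t=1,\ \zeta\ne1}\frac{\zeta^a}{|1-\zeta|^2},\tag{2}$$
because both sides have mean zero and cyclic second difference $1-t\mathbf 1_{a=0}$. For independent uniform $a,b$,
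$$\mathbb E\phi(a)^2=\frac{(t^2-1)(t^2+11)}{720},\qquad \mathbb E\phi(a)^3=\frac{(t^2-1)(t^2-4)(t^2+47)}{30240},\tag{3}$$
$$\mathbb E\,\phi(a)\phi(b)\phi(a+b)=\sum_{\zeta\ne1}|1-\zeta|^{-6}=\frac{(t^2-1)(2t^4+23t^2+191)}{60480}.\tag{4}$$
Formula (3) follows by summing powers of integers. Formula (4) uses the classical value of $\sum_a\csc^6(\pi a/t)$.

We use **weighted Ehrhart reciprocity** in the following form. Let $L$ be a lattice, $C$ a rational polytope and $p$ a polynomial. Let $S(t)$ and $S^\circ(t)$ be the sums of $p$ over the points of $\frac1tL$ in $C$ and in its relative interior. If the vertices of $C$ lie in $\frac1DL$, then both sums are Laurent polynomials on each residue class modulo $D$. Their extensions to negative integers satisfy
$$S^\circ(-t)=(-1)^{\dim C}S(t).$$
This follows by differentiating Stanley's reciprocity theorem [BR, Theorem 4.3] for the cone over $C$.

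**Lemma 4.** Let $\ell_1,\dots,\ell_m:L\to\mathbb Z$ be linear forms spanning the dual of $L\otimes\mathbb R$. Suppose that the vertices of the arrangement $\{\ell_j\in\mathbb Z\}$ lie in $\frac1DL$. Let $F=\sum b_j\phi(\ell_j(x))$, where $b_j\in\mathbb Z$ and $x$ is uniform in $L/tL$. Then for each $k$ there are polynomials $f_a$, $a\in\mathbb Z/D$, of degree at most $2k$, such that
$$\mathbb EF^k=f_{t\bmod D}(t),\qquad f_{-a}(-t)=f_a(t).$$

*Proof.* We have $F=t^2G(x/t)-\frac1{12}\sum b_j$, where
$$G=\tfrac12\sum_j b_j\big(\{\ell_j\}^2-\{\ell_j\}+\tfrac16\big).$$
The function $G$ is continuous, $L$-periodic, and polynomial on each closed cell of the arrangement.

Sum over representatives modulo $L$ of the relatively open cells. This shows that $N(t)=\sum_{y\in\frac1tL/L}G(y)^i$ is a Laurent polynomial on each class modulo $D$. With $d=\operatorname{rank}L$, reciprocity gives
$$N(-t)=\sum_{y\in\frac1tL/L}G(y)^i\sum_{\text{cells }C:\ y\in\overline C}(-1)^{\dim C}=(-1)^dN(t),$$
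by Euler's relation for the cells around $y$. Dividing by $t^d$ gives Laurent polynomials $f_a$ with rational coefficients and the stated symmetry. Their degrees are at most $2k$ because $F=O(t^2)$.

It remains to exclude negative powers. By Dirichlet's theorem, the class $a$ contains $t=gp$ for infinitely many primes $p$, where $g=\gcd(a,D)$. By (2) and character orthogonality, $\mathbb EF^k$ is an integer combination of products of $k$ numbers $|1-\zeta|^{-2}$. If $p\nmid g$, each such number has $p$-adic valuation at least $-2/(p-1)$. So for large $p$ the rational number $\mathbb EF^k$ has valuation greater than $-1$, hence at least $0$. A negative power in $f_a$ would give $f_a(gp)$ negative valuation for all large $p$. ∎

## 3. Size as a sum over roots

Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\varpi_1,\dots,\varpi_n$ the fundamental coweights. Write the highest root as $-\alpha_0=\sum_{i\ge1} c_i\alpha_i$, and put $c_0=1$, so that $\sum_{i\ge0} c_i=h$. Call $t$ *good* if it has no prime factor at most $\max c_i$. We use three standard facts.

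**(F1)** We have
$$\sum_{\alpha>0}r_\alpha\langle\alpha,x\rangle^2=h|x|^2,\qquad \frac{|\rho|^2}{2h}=\frac{(h+1)\nu}{24}.$$
The first identity follows from $W$-invariance by taking traces. The second is the Freudenthal–de Vries strange formula for the dual root system.

**(F2)** We have $c_i\le6$. The value $5$ occurs only in $E_8$, and only once. Every prime at most $\max c_i$ divides $h$, as does every prime factor of $f=[P:Q]$. See the tables in [B].

**(F3)** If $t$ is coprime to $h$, then $|T^w|=t^{\dim V^w}$ [H, S]. Also $\sum_wt^{\dim V^w}=\prod_i(t+e_i)$, by the Shephard–Todd formula.

If $t$ is coprime to $h$, then (F2) shows that $t$ is good and that $T\cong P/tP=\operatorname{Hom}(\mathbb Z\Phi,\mathbb Z/t)$. Write $\phi_\alpha(x)=\phi(\langle\alpha,x\rangle)$.

**Proposition 5.** On $T$ we have
$$\operatorname{size}=\frac{\nu(t^2-1)}{24}+\sum_{\alpha>0}r_\alpha\phi_\alpha.\tag{5}$$

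*Proof.* Both sides are $W$-invariant, since $\phi$ is even. For $x\in P\cap t\mathcal A$ and $\alpha>0$ we have $0\le\langle\alpha,x\rangle\le t$. Hence
$$\sum_{\alpha>0}r_\alpha\phi_\alpha(x)=\frac{h\nu(t^2-1)}{24}-t\langle\rho,x\rangle+\frac h2|x|^2.$$
Compare with (1), using (F1). ∎

In type $A$, formula (5) is equivalent to Even-Zohar's subword formula [E]. For arbitrary $t\ge1$ we take (5) as the definition of size on $P/tP$. The same computation shows that it agrees with (1) on $P\cap t\mathcal A$.

**Proof of Theorem 2(a).** Put $X=V^w$ and $\Phi_X=\Phi\cap X^\perp$. After conjugating $w$, the space $X$ is spanned by some of the $\varpi_i$. The subgroup
$$T_X=(P\cap X)/t(P\cap X)=\{x\in P/tP:\langle\alpha,x\rangle=0\text{ in }\mathbb Z/t\text{ for all }\alpha\in\Phi_X\}$$
is fixed pointwise by $w$ and has $t^{\dim X}$ elements. So $T^w=T_X$ by (F3).

If $\alpha\in\Phi_X$, then $\phi_\alpha=(t^2-1)/12$ on $T_X$. Otherwise some $\varpi_i\in X$ satisfies $1\le|\langle\alpha,\varpi_i\rangle|\le c_i$. This value is a unit modulo $t$, so $\langle\alpha,x\rangle$ is uniform and $\mathbb E_w\phi_\alpha=0$. Now apply (5). ∎

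**Proof of Theorem 3(a).** Counting pairs $(w,x)$ with $wx=x$, as in Burnside's lemma, gives
$$\mathbb E_{\rm unif}[\operatorname{size}^k]\,\prod_i(t+e_i)=\sum_{w\in W}t^{\dim V^w}\,\mathbb E_w[\operatorname{size}^k].\tag{6}$$

Fix a root $\alpha$ with reflection $s_\alpha$, and pair $w$ with $s_\alpha w$. Their fixed spaces have the same intersection with $\alpha^\perp$. Their dimensions have opposite parity, because $\det w=(-1)^{n-\dim V^w}$. So exactly one of the two spaces lies in $\alpha^\perp$, and the other has dimension one greater.

Under weights proportional to $t^{\dim V^w}$, the event $\alpha\perp V^w$ therefore has probability $1/(t+1)$. By Theorem 2(a), the mean is
$$\frac{t^2-1}{24}\Big(\nu+\frac{h\nu}{t+1}\Big)=\frac{\nu(t-1)(t+h+1)}{24}.\qquad∎$$

## 4. Polynomiality

Ehrhart theory gives only quasi-polynomials. We now show that all good residue classes give the same polynomial.

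Let $I=\{0,\dots,n\}$. Use the coordinates $z_0=t+\langle\alpha_0,x\rangle$ and $z_i=\langle\alpha_i,x\rangle$ for $i\ge1$. They identify $P$ with $\{z\in\mathbb Z^I:\sum c_iz_i=t\}$. The simplex $t\mathcal A$ is given by $z\ge0$, and every coordinate of $t\rho/h$ equals $t/h$.

For $J\subsetneq I$, let $\Phi_J$ be the root system with base $\{\alpha_j:j\in J\}$. Let $W_J$ be its Weyl group and $V_J$ its span. Suppose $x\in P\cap t\mathcal A$ has zero set $J=\{j:z_j=0\}$. Then $\Phi_J=\{\alpha:\langle\alpha,x\rangle\in t\mathbb Z\}$, and $W_J$ is the stabiliser of $x$ in $P/tQ$ [B].

Let $\eta(J)$ be a number depending only on the $W$-conjugacy class of $\Phi_J$. For a point or coordinate vector, $\eta$ will mean the value at its zero set.

**Lemma 6.** The function
$$N_k(t)=\sum_{x\in P\cap t\mathcal A}\eta(x)\,|x-t\rho/h|^{2k}$$
agrees, for all good $t$, with a single polynomial of degree at most $n+2k$.

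*Proof.* **Step 1: decomposition into cones.** For every $x\in P$ we have a weighted Brianchon–Gram relation:
$$\mathbf 1_{z\ge0}\,\eta(z)=\sum_{J\subsetneq I}(-1)^{n-|J|}\,\mathbf 1_{z_J\ge0}\,\eta(z_J),\qquad z_J=(z_j)_{j\in J}.\tag{7}$$
Indeed, some $z_i$ is positive. Adding or removing $i$ cancels the terms in pairs when the sum is extended to all $J\subseteq I$.

Identify $V_J$ with $\mathbb R^J$ by $y\mapsto(\langle\alpha_j,y\rangle)_{j\in J}$, and let $|\cdot|_J$ be the resulting norm. The orthogonal projection of $x-t\rho/h$ is then $z_J-(t/h)\mathbf 1$. Put
$$d_J=\gcd(c_i:i\notin J),\qquad \Lambda_J(a)=\Big\{z\in\mathbb Z^J:\sum_{j\in J} c_jz_j\equiv a\pmod{d_J}\Big\}.$$
The map $x\mapsto z_J$ sends $P$ onto $\Lambda_J(t)$, and its fibres are cosets of $P\cap V_J^\perp$. The orthogonal projection of $P$ is $\Lambda_J(0)$, which has index $d_J$ in $\mathbb Z^J$.

For $0<\beta\le1$, put
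$$\Gamma(x)=\operatorname{covol}(P)\,(\beta/\pi)^{n/2}e^{-\beta|x-t\rho/h|^2}.$$
Let $\gamma_J(z;\sigma)$ be the probability density on $\mathbb R^J$, with respect to $\prod dz_j$, proportional to $e^{-\beta|z-\sigma\mathbf 1|_J^2}$. By Poisson summation, the sum of $\Gamma$ over the fibre above $z$ is
$$d_J\,\gamma_J(z;t/h)\,\big(1+O(e^{-c/\beta})\big),$$
uniformly in $z$, for some $c>0$. Multiplying (7) by $\Gamma$ and summing over $P$ gives
$$\operatorname{covol}(P)\Big(\frac\beta\pi\Big)^{n/2}\sum_{k\ge0}\frac{(-\beta)^k}{k!}N_k(t)=H_t(t,\beta)+O(e^{-c/\beta}),\tag{8}$$
where, for real $\tau$,
$$H_a(\tau,\beta)=\sum_{J\subsetneq I}(-1)^{n-|J|}d_J\sum_{z\in\Lambda_J(a),\ z\ge0}\eta(z)\,\gamma_J(z;\tau/h).$$

**Step 2: $H_t=H_1$ for good $t$.** It suffices to find, for each $J$, an element $g\in\pm W$ that permutes $\{\alpha_j:j\in J\}$ and maps $\Lambda_J(1)$ onto $\Lambda_J(t)$. Such a $g$ permutes the coordinates isometrically, so it preserves $\gamma_J$, $\eta$ and the condition $z\ge0$.

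The group $W_J$ preserves each $\Lambda_J(a)$, because the coroots of $\Phi_J$ lie in $\Lambda_J(0)$.

If $d_J\ne5$, then $d_J\in\{1,2,3,4,6\}$, so $t\equiv\pm1\pmod{d_J}$. Take $g=1$ or $g=-w_J$ accordingly, where $w_J$ is the longest element of $W_J$.

If $d_J=5$, then $\Phi=E_8$, $P=Q$ and $J=I\setminus\{i\}$ with $c_i=5$. Here $\Lambda_J(a)=Q-av$, where $v=\varpi_i/5$ is a vertex of $\mathcal A$. The roots that are integral at $tv$ are exactly those integral at $v$, namely $\Phi_J$. So $tv$ is a vertex of some alcove, and it has order $5$ in $V/Q$. The vertices of $\mathcal A$ have orders $c_0,\dots,c_8$, so $tv\in gv+Q$ for some $g\in W$. This $g$ preserves $\Phi_J$. After composing with an element of $W_J$, it also preserves the base.

**Step 3: divided differences.** The $M$th derivative of $\gamma_J$ in $\sigma$ is
$$O\big(\beta^{(M+|J|)/2}e^{-\beta|z-\sigma\mathbf 1|_J^2/2}\big).$$
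Summing over $z$ gives $\partial_\tau^MH_1=O(\beta^{M/2})$, uniformly in $\tau$.

Take $M=n+2k+1$. Apply to (8) the divided difference at any $M+1$ distinct good values of $t$. By Step 2 and the mean value theorem, the divided difference of $\sum_j(-\beta)^jN_j(t)/j!$ is $O(\beta^{k+1/2})$ as $\beta\to0^+$. It is an entire function of $\beta$, so its coefficient of $\beta^k$ vanishes. Thus every divided difference of $N_k$ of order $M$ at good integers is zero, which proves the lemma. ∎

**Proof of Theorem 2(b).** Let $X=V^w$. Lift $T_X$ along the $f$-to-one map $P/tQ\to P/tP$, and group the points into $W$-orbits. This gives
$$\sum_{x\in T_X}\operatorname{size}(x)^k=\sum_{x\in P\cap t\mathcal A}\eta(x)\operatorname{size}(x)^k,\qquad \eta(J)=\frac{\#\{g\in W:g\Phi_X\subseteq\Phi_J\}}{f\,|W_J|}.$$
By (1) and Lemma 6, this is a single polynomial for all good $t$.

Now apply Lemma 4 to (5), with $L=P\cap X$ and $D$ a suitable multiple of $h$. The average over $T_X$ is given on the classes $\pm1$ modulo $D$ by polynomials $f_{\pm1}$ of degree at most $2k$, with $f_{-1}(-t)=f_1(t)$. Both classes are good, so $f_1=f_{-1}$. This polynomial is therefore even, and it gives the average for every good $t$. ∎

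**Proof of Theorem 2(c).** By (b), we may assume that $t$ is a large prime. Linearly independent roots then take independent uniform values on $T$. In particular the $\phi_\alpha$, $\alpha>0$, are pairwise independent. The variance is therefore $\frac R2\,\mathbb E\phi^2$, as claimed.

The mean of $\phi_\alpha\phi_{\alpha'}\phi_{\alpha''}$ vanishes if one root lies outside the span of the other two. In simply-laced types, two kinds of triples remain: the $nh/2$ triples $(\alpha,\alpha,\alpha)$, and the orderings of the positive roots of an $A_2$ subsystem. By (F1), each positive root is non-orthogonal to $2h-4$ other positive roots. So there are $nh(h-2)$ triples of the second kind. Substituting (3) and (4) gives the formula. ∎

## 5. Partitions: proof of Theorem 1

Recall from [F] that the $s$-set of an $s$-core with beta-set $\mathcal B$ is
$$(\mathcal B+s)\setminus\mathcal B=\{a_0,\dots,a_{s-1}\},\qquad a_j=j+sq_j,\quad \sum q_j=0.$$
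By [F, §§3.6 and 4.3], the weighted distributions arise by choosing an $s$-set, or a symmetric $s$-set, uniformly modulo $st$ and taking the $t$-core.

In the ordinary model, $q$ is therefore uniform modulo $t$ subject to $\sum q_j=0$. In the self-conjugate model, $q_{s-1-j}=-q_j$, and $q_0,\dots,q_{u-1}$ are independent and uniform modulo $t$, where $u=\lfloor s/2\rfloor$.

**Lemma 7.** Let $\lambda$ be an $s$-core with $t$-core $\mu$, and put $x_j=s^{-1}a_j\in\mathbb Z/t$. Then
$$|\mu|+\frac{t^2-1}{24}=\sum_{a=1}^{t-1}\frac{|p_a|^2}{8\sin^2(\pi a/t)},\qquad p_a=\sum_je^{2\pi iax_j/t}.\tag{9}$$
Equivalently,
$$|\mu|=\frac{(s-1)(t^2-1)}{24}+\sum_{i<j}\phi(x_i-x_j).\tag{10}$$

*Proof.* The series $B_\lambda(z)=\sum_{i\ge1}z^{\lambda_i-i}$ is a rational function whose only possible finite poles are $0$ and $1$. It satisfies $(z^s-1)B_\lambda(z)=\sum_jz^{a_j}$.

Let $\zeta\neq1$ be a $t$th root of unity. Removing a rim $t$-hook lowers one beta-number by $t$, so $B_\lambda(\zeta)=B_\mu(\zeta)$. Let $\{b_j\}$ be the $t$-set of $\mu$, with $b_j\equiv j\pmod t$. L'Hôpital's rule gives $B_\mu(\zeta)=\frac1t\sum_jb_j\zeta^j$.

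The standard size formula for a $t$-core [GKS] is $|\mu|=\frac1{2t}\sum_{j=0}^{t-1}(b_j^2-j^2)$. Since $\sum b_j=\binom t2$, Parseval's identity gives
$$\sum_{\zeta\ne1}|B_\lambda(\zeta)|^2=\frac1t\sum_j\Big(b_j-\frac{t-1}2\Big)^2=2|\mu|+\frac{t^2-1}{12}.$$
Substitute $B_\lambda(\zeta)=\sum_j\zeta^{a_j}/(\zeta^s-1)$ and reindex by $\zeta^s$ to obtain (9). Formula (2) then gives (10). ∎

Both formulas are unchanged when a constant is added to all the $x_j$.

In the ordinary model, add an independent uniform constant. Since $s$ is invertible modulo $t$, the $x_j$ become independent and uniform. So (10) has the same law as (5) in type $A_{s-1}$.

In the self-conjugate model, subtract $s^{-1}(s-1)/2$. This makes sense because $t$ is odd when $s$ is even. The $x_j$ become $\pm y_1,\dots,\pm y_u$, together with $0$ if $s$ is odd, where the $y_i$ are independent and uniform. With $\epsilon=s-2u$,
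$$Y^{\rm sc}_{s,t}=\frac{(s-1)(t^2-1)}{24}+\sum_{i<j}A(y_i,y_j)+\sum_iB(y_i),\tag{11}$$
where
$$A(y,y')=2\phi(y-y')+2\phi(y+y'),\qquad B(y)=\phi(2y)+2\epsilon\phi(y).$$
For $\epsilon=0$ this is (5) in type $C_u$. The ordinary model has the same form, with $s$ variables, $A=\phi(y-y')$ and $B=0$. In both models, $A$ has conditional mean zero given either argument.

**Part (a).** Let $F_m$ be the random part of (11) with $m$ variables. Expand $\kappa_k(F_m)$ multilinearly. Each term corresponds to a multigraph with $k$ edges, in which the $B$-terms are loops.

A disconnected multigraph contributes zero, by independence. A connected one with more than $k$ vertices is a tree. It also contributes zero, as one sees by averaging over a leaf variable. Hence
$$\kappa_k(F_m)=\sum_{j\le k}\binom mjK_j(t),$$
with $K_j$ independent of $m$.

Binomial inversion expresses $K_j$ through $\kappa_k(F_1),\dots,\kappa_k(F_j)$. Lemma 4 applies to each $F_m$. In the ordinary model take $L=\mathbb Z^m/\mathbb Z(1,\dots,1)$ and $D=1$. In the self-conjugate model take $L=\mathbb Z^m$ and $D=2$. Since $a\equiv-a\pmod D$, each $K_j$ is an even polynomial of degree at most $2k$ on each class modulo $D$. This proves (a).

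**Part (b).** The ordinary case is Theorem 2(c). The summands in (11) are uncorrelated, so
$$\operatorname{Var}Y^{\rm sc}_{s,t}=\binom u2\operatorname{Var}A+u\operatorname{Var}B.$$
By (2), $\mathbb E\,\phi(y-y')\phi(y+y')=\delta/16$, since only $\zeta=-1$ can contribute. Thus $\operatorname{Var}A=8\,\mathbb E\phi^2+\delta/2$.

If $s$ is even, then $t$ is odd and $\operatorname{Var}B=\mathbb E\phi^2$. If $s$ is odd, then $B(y)=\frac{t^2-1}4-2t|y|+3y^2$ for $|y|\le t/2$, and summing powers gives
$$\operatorname{Var}B=\frac{(t^2-1)(t^2+21)}{120}-\frac{3\delta}8.$$
Substitution proves (b).

**Part (c).** Formula (9) is a discrete form of Watson's statistic [Wat], and we use the classical truncation argument. Note that $|p_a|=|p_{t-a}|$.

Up to an additive term $0$ or $1$, each $p_a$ is a sum of at most $s$ independent centred variables bounded by $2$. Hence $\mathbb E|p_a|^{2k}\le C_ks^k$. Also $\sin(\pi a/t)\ge2a/t$ for $a\le t/2$. By Minkowski's inequality, the sum in (9) has $L^k$ norm $O_k(st^2)$, and the part with $K<a<t-K$ has $L^k$ norm $O_k(st^2/K)$.

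Apply the Lindeberg central limit theorem to the finitely many $p_a/\sqrt s$ with $a\le\min(K,t/2)$. Character orthogonality shows that their limits are independent centred Gaussians, with the following variances.

- In the ordinary model with $a<t/2$, the real and imaginary parts are independent, each of variance $1/2$. For $a=t/2$, the limit is real, of variance $1$.
- In the self-conjugate model, $p_a=\epsilon+2\sum_i\cos(2\pi ay_i/t)$. The limiting variance is $1$ for $a<t/2$ and $2$ for $a=t/2$.

For fixed $t$, this gives the stated limits. If $t\to\infty$, use $t\sin(\pi a/t)\to\pi a$ and then let $K\to\infty$. The $L^k$ bounds give convergence of all moments. ∎

## 6. The uniform distribution: proof of Theorem 3(b)–(d)

For $t$ coprime to $h$ we have $P/tQ=(Q/tQ)\oplus(tP/tQ)$. The group $W$ acts trivially on the second summand, and size is $tP$-periodic. So size has the same uniform law on $P\cap t\mathcal A$ as on $Q\cap t\mathcal A$. We work with $P\cap t\mathcal A$ and allow all good $t$.

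### 6.1 Parts (b) and (c)

Let $N_k$ be the polynomial of Lemma 6 for $\eta=1$. Let $N_k^\circ$ be the one for $\eta(J)=\mathbf 1_{J=\emptyset}$, which sums over interior points. By (F3) and Burnside's lemma, $N_0=\frac f{|W|}\prod(t+e_i)$.

As in [J, TW], we find zeros by reciprocity. We have $N_k(-t)=(-1)^nN_k^\circ(t)$. Translation by $\rho$ gives $N_k^\circ(t+h)=N_k(t)$. Hence
$$N_k(-h-t)=(-1)^nN_k(t).\tag{12}$$
For $0<e<h$, the simplex $e\mathcal A$ has no interior point in $P$. So $N_k(-e)=0$ for every good $e$ in this range.

We claim that $N_0$ divides $N_k$. The exponents are distinct and good, except for an extra exponent $h/2$ in types $D_n$ and $E_7$, and the exponents $4,8$ in $E_6$.

In types $D_n$ and $E_7$, divide $N_k$ by the other $n-1$ factors $t+e_i$. By (12), the quotient changes sign under $t\mapsto-h-t$. It therefore vanishes at $-h/2$.

In type $E_6$, it suffices by (12) to prove $N_k^\circ(4)=0$. Take $\eta(J)=\mathbf 1_{J=\emptyset}$. We show that
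$$H_4(4,\beta)-H_1(4,\beta)=O(e^{-c/\beta}).\tag{13}$$
Then $t=4$ may be used as a node in Step 3 of Lemma 6. So $N_k^\circ(4)$ equals the actual sum over the interior of $4\mathcal A$, which is empty.

For odd $m$, number the diagram $A_m$ along its path and put
$$\theta_m=\sum_{z\in\mathbb Z_{>0}^m}(-1)^{z_1+z_3+\dots+z_m}\,\gamma_{A_m}(z;1/3).$$
Only sets $J$ with $d_J=2$ contribute to (13). They arise by deleting one, two or all three of the nodes with $c_i=2$. Their types are $A_5+A_1$ (three times), $A_3+2A_1$ (three times) and $4A_1$ (once). On each component, the odd $c_j$ occupy the odd positions. The densities factor over components, so
$$H_4(4,\beta)-H_1(4,\beta)=2\theta_1\,(3\theta_5-3\theta_3\theta_1+\theta_1^3).$$

Now repeat Step 1 of Lemma 6 in type $A_5$ with $t=2$, where again $t/h=1/3$. Number the affine diagram cyclically, and insert the character
$$\chi=(-1)^{z_1+z_3+z_5}=(-1)^{z_0+z_2+z_4}.$$
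The left side is zero, since there are no interior points. If $\chi$ is nontrivial on $P\cap V_J^\perp$, Poisson summation shows that $J$ contributes $O(e^{-c/\beta})$.

The remaining $J$ are those whose complement lies in one parity class of nodes. For each of the two classes, their types are $A_5$ (three times), $A_3+A_1$ (three times) and $3A_1$ (once). Therefore
$$0=2(3\theta_5-3\theta_3\theta_1+\theta_1^3)+O(e^{-c/\beta}).$$
Since $\theta_1$ is bounded, (13) follows. This proves the claim.

So $N_k/N_0$ is a polynomial of degree at most $2k$, invariant under $t\mapsto-h-t$. By (1), the $k$th moment of size is a polynomial in $t(t+h)$ of degree at most $k$.

By Theorem 2(b), formula (6) is now an identity of polynomials. At $t=0$, only elements with $V^w=0$ contribute. For these, $T^w=\{0\}$, so
$$\mathbb E_w[\operatorname{size}^k]=\Big(\frac{\nu(h+1)(t^2-1)}{24}\Big)^k.$$
Thus the moment polynomials at $t=0$ are the moments of a constant, and $\kappa_k(0)=0$ for $k\ge2$. Also $\kappa_k(1)=0$, since there is only one core when $t=1$. By symmetry, $\Pi$ divides $\kappa_k$.

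Only $w=1$ contributes to the coefficient of $t^{n+2k}$ in (6). So the uniform and weighted $k$th moments have the same coefficient of $t^{2k}$, and hence so do the cumulants. This proves (b).

The variance has degree at most $4$, so it is a constant multiple of $\Pi$. By Theorem 2(c), the constant is $R/1440$. This proves (c). ∎

### 6.2 Part (d)

All root systems in this subsection are simply-laced. By (b) and Theorem 2(c), there is a constant $\Delta(\Phi)$ with
$$60480\,\kappa_3=\Pi\cdot\Big(nh\big((2h-3)t(t+h)-3h^2-3\big)+\Delta(\Phi)\Big).\tag{14}$$
Call a function of $\Phi$ *$m$-local* if it has the form $\sum_\Psi g(\Psi)$. Here $\Psi$ runs over the irreducible parabolic subsystems of rank at most $m$, and $g$ depends only on the type of $\Psi$. We show that $\Delta$ is $4$-local.

**The functions $nh,\dots,nh^4$ are $4$-local.** Apply (F1) to a nonzero vector in the span of $\Psi$. Group the roots outside $\Psi$ by the parabolic subsystem that they span together with $\Psi$. This gives
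$$h=h_\Psi+\sum_{\Psi'}(h_{\Psi'}-h_\Psi),$$
summed over irreducible parabolic $\Psi'\supset\Psi$ of rank one greater. So multiplying an $m$-local function by $h$ gives an $(m+1)$-local function. The assertion follows because $nh=2|\Phi^+|$ is $1$-local.

**The coefficient of $t^4$ in $\kappa_3$ is $4$-local.** Let $t$ be a large prime. Put $\ell(w)=n-\dim V^w$ and
$$M_k=\sum_{w\in W}\ \sum_{\xi_1,\dots,\xi_k\in\Phi^+}t^{-\ell(w)}\,\mathbb E_w[\phi_{\xi_1}\cdots\phi_{\xi_k}].$$
By (5) and (6),
$$\kappa_3=\frac{M_3}{M_0}-\frac{3M_1M_2}{M_0^2}+\frac{2M_1^3}{M_0^3}.$$
This also defines $\kappa_3$ for reducible systems. It is additive over components, since the underlying measure is a product.

Define the *support* of a term of $M_k$ to be the span of $(V^w)^\perp$ and the $\xi_i$. The term has the same value when computed in any parabolic subsystem $\Psi$ whose span contains its support. Indeed, $w$ then lies in the Weyl group of $\Psi$, and restriction to $\operatorname{Hom}(\mathbb Z\Psi,\mathbb Z/t)$ is surjective.

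If $k\ge1$ and the support has dimension $\ell(w)+k$, then the $\xi_i$ take independent uniform values on $T^w$. In that case the term vanishes.

Substitute $M_0^{-1}=1-(M_0-1)+(M_0-1)^2+O(t^{-3})$ and expand $\kappa_3$ into products of terms. Consider a nonzero product in which the values $\ell(w)$ sum to $\ell$. It is $O(t^{6-\ell})$, and its supports span a space of dimension at most $\ell+2$. Products spanning dimension at least $5$ are therefore $O(t^3)$. Grouping the others by their span gives
$$\kappa_3(\Phi)=\sum_{\Psi\text{ parabolic},\ \operatorname{rank}\Psi\le4}K(\Psi;t)+O(t^3),$$
where $K(\Psi;t)$ depends only on $t$ and the type of $\Psi$.

Apply this formula to the systems $\Psi$ themselves, and use induction on rank. Each $K(\Psi;t)$ is a polynomial plus $O(t^3)$. By additivity, it is $O(t^3)$ when $\Psi$ is reducible. This proves the assertion.

**Conclusion.** The coefficient of $t^4$ in (14) is $nh(6h^3-14h^2+h)+\Delta(\Phi)$. So $\Delta$ is $4$-local. The irreducible types of rank at most $4$ are $A_1,\dots,A_4$ and $D_4$. The type $A$ formula of Thiel and Williams [TW, Theorem 1.6] is exactly (14) with $\Delta=0$. Hence $\Delta(\Phi)=N_{D_4}\,\Delta(D_4)$.

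Finally take $\Phi=D_4$ and the good value $t=3$. Then $\phi=\mathbf 1_{\{0\}}-\frac13$. So size is a constant plus $|\Phi_J^+|$, where $J$ is the zero set of the point. Among the $24$ points of $P\cap3\mathcal A$, the types $D_4,A_3,A_2,3A_1$ occur $4,12,4,4$ times.

Thus $|\Phi_J^+|$ takes the values $12,6,3$ with probabilities $\frac16,\frac12,\frac13$, and $\kappa_3=27$. Formula (14) becomes
$$60480\cdot27=540\,\big(3168+\Delta(D_4)\big),$$
so $\Delta(D_4)=-144$. ∎

## 7. Numerical checks

These checks are not used in the proofs.

- Fayers's worked examples give $\operatorname{Var}Y_{3,4}=27/16$, $\kappa_3(Y_{3,4})=87/32$, $\operatorname{Var}Y^{\rm sc}_{4,5}=12$ and $\operatorname{Var}Y^{\rm sc}_{5,4}=27/2$.
- The five $(G_2,5)$-cores have sizes $0,1,2,9,28$, with uniform variance $110$.
- The $26$ $(E_6,5)$-cores have uniform mean $18$, variance $306$ and third central moment $9180$.

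All these values agree with Theorems 1–3.
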